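# A short proof of the determinant expansion for highly oscillatory potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V_\varepsilon(x)=W(x,x/\varepsilon)$ be a smooth compactly supported potential on $\mathbb R^d$, with $d$ odd and $W$ periodic in its second variable. Drouot proved that the regularized Fredholm determinant whose zeros are the resonances of $V_\varepsilon$ has an expansion in powers of $\varepsilon$. We give a short proof. After frequency space is cut into cubes of side $1/\varepsilon$, the operator inside the determinant has an expansion in trace norm. The expansion to order $N$ holds for every regularization index $p>(N+d)/2$, where the original theorem takes $p=4N(N+d)$. We also recover the expansion of simple resonances, including the resonance at zero in dimension one.

## 1. Introduction

Let $d$ be odd and let $\mathcal V:\mathbb R^d\to\mathbb C$ be bounded with compact support. The resolvent $R_{\mathcal V}(\lambda)=(-\Delta+\mathcal V-\lambda^2)^{-1}$ continues meromorphically from $\operatorname{Im}\lambda\gg1$ to $\mathbb C$, as an operator $L^2_{\rm comp}\to H^2_{\rm loc}$ [DZ]. Its poles are the resonances of $\mathcal V$. The free resolvent $R_0(\lambda)$ is holomorphic on $X_d$, where $X_1=\mathbb C\setminus\{0\}$ and $X_d=\mathbb C$ for $d\ge3$.

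Throughout, $\mathbb T^d=\mathbb R^d/(2\pi\mathbb Z)^d$, $W\in C_0^\infty(\mathbb B^d(0,L)\times\mathbb T^d,\mathbb C)$, and
$$V_\varepsilon(x)=W(x,x/\varepsilon)=\sum_{k\in\mathbb Z^d}W_k(x)e^{ik\cdot x/\varepsilon}.$$
Drouot [D1] described the resonances of $V_\varepsilon$ as $\varepsilon\to0$. His central result, [D1, Theorem 5], is an expansion of a Fredholm determinant. The purpose of this note is to give a simpler proof of it.

### 1.1. Main results

With $D=-i\partial_x$, set
$$\Lambda_0=\sum_{k\ne0}\frac{W_{-k}W_k}{|k|^2},\qquad \Lambda_1=-2\sum_{k\neq0}\frac{W_{-k}\,((k\cdot D)W_k)}{|k|^4}.$$
A resonance $\lambda_0$ of $W_0$ is called simple if there are nonzero functions $u,v$ such that
$$R_{W_0}(\lambda)-\frac{i\,u\otimes v}{\lambda-\lambda_0}\quad\text{is holomorphic near }\lambda_0.\tag{1.1}$$
Here $(u\otimes v)f=u\int vf$. The first statement is [D1, Theorem 2].

**Theorem 1.** *Let $\lambda_0\in\mathbb C$ be a simple resonance of $W_0$. For small $\varepsilon$, the potential $V_\varepsilon$ has exactly one resonance $\lambda_\varepsilon$ near $\lambda_0$. There are constants $c_j$ such that, for every $N$,*
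$$\lambda_\varepsilon=\lambda_0+\sum_{2\le j<N}c_j\varepsilon^j+O(\varepsilon^N),\qquad c_2=i\int\Lambda_0uv,\qquad c_3=i\int\Lambda_1uv.$$

We now turn to the main theorem. Fix $\rho\in C_0^\infty(\mathbb B^d(0,L+1))$ equal to $1$ on $\mathbb B^d(0,L)$. For $\mathcal V$ supported in $\mathbb B^d(0,L)$, put $K_{\mathcal V}=\rho R_0(\lambda)\mathcal V$. This operator maps $L^2$ to compactly supported $H^2$ functions. It is therefore holomorphic on $X_d$ with values in the Schatten class of any index $p>d/2$. For such an integer $p$, define
$$D_{\mathcal V}(\lambda)=\operatorname{Det}\big(\mathrm{Id}+\Psi(K_{\mathcal V})\big),\qquad \Psi(z)=(1+z)\exp\Big(\sum_{q=1}^{p-1}\frac{(-z)^q}{q}\Big)-1 .$$

**Theorem 2.** *Let $N\ge1$ and $p$ be integers with $2p>N+d$. There are holomorphic functions $a_0,\dots,a_{N-1}$ on $X_d$ such that*
$$D_{V_\varepsilon}(\lambda)=\sum_{j<N}\varepsilon^ja_j(\lambda)+O(\varepsilon^N)$$
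*uniformly on compact subsets of $X_d$. The first coefficients, as far as they occur in the sum, are $a_0=D_{W_0}$, $a_1=0$ and*
$$a_j=-D_{W_0}\cdot\operatorname{Tr}\big((\mathrm{Id}+K_{W_0})^{-1}(-K_{W_0})^{p-2}K_{\Lambda_{j-2}}\big),\qquad j=2,3.\tag{1.2}$$

At the resonances of $W_0$, formula (1.2) is understood by continuity. The choice $p=4N(N+d)$ gives [D1, Theorem 5].

### 1.2. Relation with existing work

In dimension one, these potentials were studied by Borisov–Gadyl'shin [BG] and by Duchêne–Vukićević–Weinstein [DVW], who identified the effective potential $W_0-\varepsilon^2\Lambda_0$. Duchêne–Raymond [DR] later treated one-dimensional eigenvalue problems by a normal form. Drouot considered bound states in dimension two in [D2] and random potentials in [D3]. The paper [D3] has a short perturbation bound for $D_{\mathcal V}$, which yields $D_{V_\varepsilon}=D_{W_0}+O(\varepsilon^2)$ for large $p$. We know of no proof of the full determinant expansion other than the one in [D1].

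That proof reduces the determinant to traces of products indexed by sequences of Fourier modes. It separates the sequences according to whether their sum vanishes, and extracts suitable subsequences by a combinatorial argument. It reaches all values of $\lambda$ through a reflection formula and the three lines theorem. None of these steps is needed here. They are replaced by two pointwise estimates and Schur's test.

Several of our ingredients are borrowed.

- From [D1] we keep the recursive expansion of $(|\xi+k/\varepsilon|^2-\lambda^2)^{-1}$, and the use of the logarithmic series to identify $a_2$ and $a_3$.
- Truncating the Green's function to obtain a bounded Fourier multiplier is a device from numerical scattering theory, see Vainikko [V].
- The isometry $U$ of §3.2 is a form of the Floquet–Bloch decomposition. In homogenization it appears as Wellander's two-scale Fourier transform [We], a counterpart of periodic unfolding [CDG].

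What we add is a weight on the unfolded frequency space for which the whole expansion holds in trace norm.

We do not revisit the resonance-free region of [D1, Theorem 1], which has a short independent proof, or the further applications in [D1, Theorems 3 and 4].

### 1.3. Plan of the paper

In §2 we derive Theorem 1 from Theorem 2 and a lemma on the resolvent. Theorem 2 is proved in §§3.1–3.5, which do not depend on §2. The lemma is proved in §3.6.

### 1.4. Notation

- We write $V=V_\varepsilon$ and assume $0<\varepsilon\le1$.
- All estimates are uniform in $\varepsilon$ and locally uniform in $\lambda\in X_d$.
- $\hat f$ is the unitary Fourier transform of $f$.
- $|\cdot|_{\mathcal B}$, $|\cdot|_{\rm HS}$ and $|\cdot|_{\mathcal L}$ are the operator, Hilbert–Schmidt and trace norms.
- Functions are identified with multiplication operators, and integral operators with their kernels.

## 2. Expansion of resonances

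### 2.1. Preliminaries

The resolvent identity gives
$$\rho R_{\mathcal V}\rho=(\mathrm{Id}+K_{\mathcal V})^{-1}\rho R_0\rho,\qquad(\mathrm{Id}+K_{\mathcal V})^{-1}=\mathrm{Id}-\rho R_{\mathcal V}\mathcal V.\tag{2.1}$$
Set $h_{\mathcal V}=D_{\mathcal V}$ with $p=d$ if $d\ge3$, and $h_{\mathcal V}=\lambda\operatorname{Det}(\mathrm{Id}+K_{\mathcal V})$ if $d=1$. We use the following standard fact: $h_{\mathcal V}$ is entire, its zeros are the resonances of $\mathcal V$, and a zero is simple exactly when $R_{\mathcal V}$ has there a simple pole with residue of rank one.

For $d\geq3$ this follows from (2.1) and the Gohberg–Sigal factorization [DZ, Appendix C.4]. For $d=1$, the function $h_{\mathcal V}$ is a constant multiple of the Wronskian of the two outgoing solutions [GM, §4]. That Wronskian is the denominator of the kernel of $R_{\mathcal V}$.

**Lemma 2.1.** *Let $\phi,\psi\in C_0^\infty(\mathbb B^d(0,L))$, and let $\mathcal C\subset X_d$ be a compact set containing no resonance of $W_0$. For small $\varepsilon$ it contains no resonance of $V$. For every $N$, uniformly on $\mathcal C$,*
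$$F(\lambda):=\int\psi\,R_V(\lambda)\phi=\sum_{j<N}\varepsilon^jF_j(\lambda)+O(\varepsilon^N).$$
*The $F_j$ are continuous, with $F_0=\int\psi R_{W_0}\phi$, $F_1=0$, and $F_j=\int\psi R_{W_0}\Lambda_{j-2}R_{W_0}\phi$ for $j=2,3$.*

### 2.2. Proof of Theorem 1

Let $\mathcal C\subset X_d$ be a small circle centered at $\lambda_0$. Then $h_V\to h_{W_0}$ uniformly on $\mathcal C$. For $d\ge3$ this is Theorem 2 with $N=1$. For $d=1$ we take $N=1$, $p=2$ and use
$$h_{\mathcal V}=\lambda D_{\mathcal V}\exp\Big(\frac i{2\lambda}\int\mathcal V\Big),\qquad \int V\to\int W_0 .$$
By Rouché's theorem, $R_V$ has exactly one pole $\lambda_\varepsilon$ inside $\mathcal C$, and this pole is simple.

Choose $\phi,\psi\in C_0^\infty$ with $\int\psi u=\int v\phi=1$, enlarging $L$ if necessary. The function $(\lambda-\lambda_\varepsilon)F$ is holomorphic inside $\mathcal C$, so
$$(\lambda_\varepsilon-\lambda_0)\oint_{\mathcal C}F\,d\lambda=\oint_{\mathcal C}(\lambda-\lambda_0)F\,d\lambda .$$
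By Lemma 2.1, both integrals have expansions to all orders. By (1.1),
$$\frac1{2\pi i}\oint_{\mathcal C}F\,d\lambda=i+O(\varepsilon^2),\qquad\frac1{2\pi i}\oint_{\mathcal C}(\lambda-\lambda_0)F\,d\lambda=-\int(\varepsilon^2\Lambda_0+\varepsilon^3\Lambda_1)uv+O(\varepsilon^4).$$
Dividing gives the theorem. ∎

## 3. Proof of Theorem 2

Multiplication by $V$ shifts frequencies by amounts of size $1/\varepsilon$, so it is not uniformly bounded on Sobolev spaces of positive order. We therefore measure frequencies differently. We write each one as $\xi+k/\varepsilon$, with $\xi$ in a cube of side $1/\varepsilon$, and give it the weight $(1+|\xi|)(1+|k|)$.

For this weight, $V$ has order $0$ and the free resolvent has order $-2$. Each power of $\varepsilon$ in their expansions costs one order. A product of $p$ factors, expanded up to $\varepsilon^N$, then has order at most $N-2p<-d$, and this makes it trace class.

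### 3.1. Preliminaries

We use these properties of Fredholm determinants [S, Chapter 3]. The determinant of a holomorphic trace class family is holomorphic. For trace class $A$, one has $\operatorname{Det}e^A=e^{\operatorname{Tr}A}$, and $\operatorname{Det}(\mathrm{Id}+AB)=\operatorname{Det}(\mathrm{Id}+BA)$ for bounded $B$. If $A$ and $B$ are both trace class, then
$$|\operatorname{Det}(\mathrm{Id}+A)-\operatorname{Det}(\mathrm{Id}+B)|\le|A-B|_{\mathcal L}\,e^{1+|A|_{\mathcal L}+|B|_{\mathcal L}}.\tag{3.1}$$

For $\lambda\in X_d$, the operator $R_0(\lambda)$ is convolution with a fundamental solution $E_\lambda$ of $-\Delta-\lambda^2$. It equals $\frac i{2\lambda}e^{i\lambda|x|}$ if $d=1$, and $e^{i\lambda|x|}|x|^{2-d}P_d(\lambda|x|)$ with $P_d$ a polynomial if $d\ge3$ [DZ, §§2.2, 3.1]. In particular $E_\lambda$ is locally integrable, and smooth away from $0$.

Fix $\chi\in C_0^\infty(\mathbb R^d)$ equal to $1$ on $\mathbb B^d(0,2L+1)$, and set
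$$g(\eta)=\int\chi(x)E_\lambda(x)e^{-ix\cdot\eta}dx .$$
The function $g$ is bounded, and $(-\Delta-\lambda^2)(\chi E_\lambda)-\delta_0\in C_0^\infty$. Hence there is a Schwartz function $b$ with
$$(|\eta|^2-\lambda^2)\,g(\eta)=1+b(\eta),\qquad\text{and so}\qquad|g(\eta)|\le C(1+|\eta|)^{-2}.\tag{3.2}$$
By the choice of $\chi$, we have $K_{\mathcal V}=\rho\,g(D)\mathcal V$ for every $\lambda\in X_d$. Since $\mathcal V\rho=\mathcal V$, cyclicity allows us to drop $\rho$ from the traces and determinants below. In particular $D_V=\operatorname{Det}(\mathrm{Id}+\Psi(g(D)V))$.

### 3.2. Unfolding of frequency space

Let $\Gamma=\mathbb R^d\times\mathbb Z^d$, with points $\omega=(\xi,k)$ and the product of Lebesgue and counting measure. Define
$$m(\omega)=(1+|\xi|)(1+|k|).$$
Then $m(\omega\pm\omega')\le m(\omega)m(\omega')$, and $m^{-t}\in L^1(\Gamma)$ for $t>d$.

The Fourier transform identifies $L^2(\Gamma)$ with $L^2(\mathbb R^d_x\times\mathbb T^d_y)$, the torus having mass one. We regard $L^2(\mathbb R^d)$ as the subspace $k=0$, and write $\Pi$ for the orthogonal projection onto it. Multiplication by $W(x,y)$, still denoted by $W$, has kernel $w(\omega-\omega')$, where
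$$w(\xi,k)=(2\pi)^{-d}\int W_k(x)e^{-ix\cdot\xi}dx,\qquad|w|\le C_sm^{-s}\ \text{ for all }s.$$

Let $Q_\varepsilon=[-\frac1{2\varepsilon},\frac1{2\varepsilon})^d$ and $\Gamma_\varepsilon=Q_\varepsilon\times\mathbb Z^d$, and let $\mathbf 1_\varepsilon$ be the indicator function of $\Gamma_\varepsilon$. Off $\Gamma_\varepsilon$ we have $m\ge1/(2\varepsilon)$. Moreover,
$$1+|\xi|\le\frac C\varepsilon,\qquad\Big|\xi+\frac\ell\varepsilon\Big|\ge\frac{|\ell|}{2\varepsilon}\qquad\text{for }\xi\in Q_\varepsilon,\ \ell\in\mathbb Z^d.\tag{3.3}$$
The cubes $Q_\varepsilon+k/\varepsilon$ tile $\mathbb R^d$. Therefore
$$(Uf)(\xi,k)=\mathbf 1_\varepsilon(\xi,k)\,\hat f(\xi+k/\varepsilon)$$
defines an isometry from $L^2(\mathbb R^d)$ onto $L^2(\Gamma_\varepsilon)\subset L^2(\Gamma)$. The operator $T=Ug(D)VU^*$ is unitarily equivalent to $g(D)V\oplus0$, so
$$D_V=\operatorname{Det}(\mathrm{Id}+\Psi(T)).\tag{3.4}$$

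We have $T=G\widetilde V$, where $G(\xi,k)=\mathbf 1_\varepsilon(\xi,k)\,g(\xi+k/\varepsilon)$ and $\widetilde V=UVU^*$. On the Fourier side, $V$ is convolution with $\eta\mapsto\sum_nw(\eta-n/\varepsilon,n)$. Substituting $\eta=\xi-\xi'+(k-k')/\varepsilon$ and $n=k-k'-\ell$ gives
$$\widetilde V(\omega,\omega')=\mathbf 1_\varepsilon(\omega)\mathbf 1_\varepsilon(\omega')\sum_{\ell\in\mathbb Z^d}w(\omega-\omega'+\gamma_\ell),\qquad\gamma_\ell=(\ell/\varepsilon,-\ell).\tag{3.5}$$

### 3.3. Expansion of the unfolded operator

We expand the two factors of $T$ separately.

**Lemma 3.1.** *There are functions $g_j$ on $\Gamma$, independent of $\varepsilon$, such that for all $n\ge0$,*
$$|g_n|\le C_nm^{n-2},\qquad|r_n|\le C_nm^{n-2},\qquad\text{where }\ r_n=\varepsilon^{-n}\Big(G-\sum_{j<n}\varepsilon^jg_j\Big).$$
*The first ones are*
$$g_0=g(\xi)\mathbf 1_{k=0},\qquad g_1=0,\qquad g_2=\frac{\mathbf 1_{k\ne0}}{|k|^2},\qquad g_3=-\frac{2k\cdot\xi}{|k|^4}\mathbf 1_{k\ne0}.$$

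*Proof.* Define $g_0,g_1,g_2$ as stated. For $n\geq3$, let $g_n=0$ when $k=0$, and
$$|k|^2g_n=-2(k\cdot\xi)\,g_{n-1}-(|\xi|^2-\lambda^2)\,g_{n-2}\qquad\text{when }k\ne0.$$
The bound on $g_n$ follows from (3.2) and induction.

Off $\Gamma_\varepsilon$ we have $G=0$ and $\varepsilon^{-1}\le2m$, so the bound on $r_n$ follows from those on the $g_j$. On $Q_\varepsilon\times\{0\}$ we have $r_0=g_0$, and $r_n=0$ for $n\ge1$.

It remains to consider $\xi\in Q_\varepsilon$ and $k\ne0$. For $n\le2$, (3.2) and (3.3) give
$$|r_n|=\varepsilon^{-n}|G|\le C\varepsilon^{2-n}|k|^{-2}\le Cm^{n-2}.$$
For $n\geq3$, write (3.2) as
$$\big(|k|^2+2\varepsilon k\cdot\xi+\varepsilon^2(|\xi|^2-\lambda^2)\big)G=\varepsilon^2+\varepsilon^2b(\xi+k/\varepsilon).$$
Subtracting the relations that define the $g_j$ leaves
$$|k|^2r_n=-2(k\cdot\xi)\,r_{n-1}-(|\xi|^2-\lambda^2)\,r_{n-2}+\varepsilon^{2-n}b(\xi+k/\varepsilon).$$
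The last term is bounded, because $b$ is Schwartz and $|\xi+k/\varepsilon|\geq1/(2\varepsilon)$. The bound on $r_n$ follows by induction. ∎

For a kernel $A$ on $\Gamma\times\Gamma$, put
$$[A]=\max\Big\{\sup_{\omega,\omega'}|A(\omega,\omega')|,\ \ \sup_\omega\int|A(\omega,\omega')|\,d\omega',\ \ \sup_{\omega'}\int|A(\omega,\omega')|\,d\omega\Big\}.$$
Then $[AB]\le[A][B]$, and $|A|_{\mathcal B}\le[A]$ by Schur's test. The integral of $|A|^2$ in either variable is at most $[A]^2$, so
$$|m^{-t}A|_{\rm HS}+|Am^{-t}|_{\rm HS}\le C_t[A]\qquad\text{for }t>d/2.\tag{3.6}$$
We say that $A$ has *order* $\mu$ if $[m^sAm^{-s-\mu}]\le C_s$ for every $s\in\mathbb R$, with the uniformity of §1.4. Multiplying $A$ on the left by a function that is $O(m^\nu)$ gives a kernel of order $\mu+\nu$.

**Lemma 3.2.** *The operator $W$ has order $0$. For every $n\ge0$, the operator $\varepsilon^{-n}(\widetilde V-W)$ has order $n$.*

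*Proof.* Put $\theta_\ell=\omega-\omega'+\gamma_\ell$. The first claim holds because $m(\omega)^sm(\omega')^{-s}|w(\theta_0)|\le m(\theta_0)^{|s|}|w(\theta_0)|$, and $m^{|s|}w$ is bounded and integrable.

By (3.5), the kernel of $\widetilde V-W$ equals $\sum_{\ell\ne0}w(\theta_\ell)$ if $\omega,\omega'\in\Gamma_\varepsilon$, and $-w(\theta_0)$ otherwise. We claim that each argument $\theta$ occurring here satisfies
$$m(\omega)+\varepsilon^{-1}\le Cm(\theta)m(\omega'),\qquad m(\omega')\le Cm(\theta)m(\omega).\tag{3.7}$$
If $\omega$ or $\omega'$ lies outside $\Gamma_\varepsilon$, its weight is at least $1/(2\varepsilon)$, and (3.7) follows from the submultiplicativity of $m$. If both lie in $\Gamma_\varepsilon$ and $\ell\ne0$, then (3.3) gives
$$m(\theta_\ell)m(\omega')\ge m(\omega+\gamma_\ell)\ge\frac{|\ell|}{2\varepsilon}(1+|k-\ell|)\ge\frac{1+|k|}{4\varepsilon}\ge\frac{m(\omega)+\varepsilon^{-1}}{C}.$$
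Exchanging $\omega$ with $\omega'$ and $\ell$ with $-\ell$ gives the other inequality.

From (3.7) we obtain
$$\varepsilon^{-n}m(\omega)^sm(\omega')^{-s-n}|w(\theta)|\le Cm(\theta)^{|s|+n}|w(\theta)|\le Cm(\theta)^{-d-1}.$$
It remains to bound $[\,\cdot\,]$ for the two kernels
$$m(\theta_0)^{-d-1}\qquad\text{and}\qquad\mathbf 1_\varepsilon(\omega)\mathbf 1_\varepsilon(\omega')\sum_\ell m(\theta_\ell)^{-d-1}.$$
Both are pointwise at most $\sum_{\ell}(1+|\ell|)^{-d-1}$. Their integrals in either variable are at most $\int_\Gamma m^{-d-1}$. For the second kernel, this is because the sets $\Gamma_\varepsilon+\gamma_\ell$ tile $\Gamma$. ∎

Define $T_j=g_jW$, which does not depend on $\varepsilon$, and define $S_n$ by
$$T=\sum_{j<n}\varepsilon^jT_j+\varepsilon^nS_n .\tag{3.8}$$
Thus $S_0=T$ and $S_n=G\,\varepsilon^{-n}(\widetilde V-W)+r_nW$. Since $G=r_0$, the two lemmas show that **$T_n$ and $S_n$ have order $n-2$ for every $n\ge0$.**

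### 3.4. Expansion in trace norm

From now on $2p>N+d$. In particular $p\ge2$.

**Lemma 3.3.** *Let $q\ge p$, let $j_1,\dots,j_q\geq0$ have sum at most $N$, and let $B_i\in\{T_{j_i},S_{j_i}\}$. Then $|B_1\cdots B_q|_{\mathcal L}\le C^q$, with $C$ independent of $q$. Moreover $\operatorname{Tr}(B_1\cdots B_q)$ is invariant under cyclic permutations of the factors.*

*Proof.* Put $t=p-N/2>d/2$, and
$$s_i=t+j_1+\dots+j_i-2\min(i,p),\qquad0\le i\le q.$$
Then $s_0=t$, $s_q\le-t$ and $s_i-s_{i-1}\ge j_i-2$. The $s_i$ lie in a finite set that does not depend on $q$. As $B_i$ has order $j_i-2$, the kernels $A_i=m^{s_{i-1}}B_im^{-s_i}$ satisfy $[A_i]\le C$. Now
$$B_1\cdots B_q=(m^{-t}A_1)\,(A_2\cdots A_q\,m^{s_q}).$$
By (3.6), both factors are Hilbert–Schmidt, and the product of their norms is at most $C^q$.

The same bounds hold when each kernel is replaced by its absolute value. So the trace is the absolutely convergent integral of $B_1(\omega_1,\omega_2)\cdots B_q(\omega_q,\omega_1)$ over $\Gamma^q$, which is cyclically invariant. ∎

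Expand the factors of $T^q$ from left to right. Once $T_{j_1},\dots,T_{j_{i-1}}$ have been chosen, apply (3.8) to the next factor with $n=N-j_1-\dots-j_{i-1}$. Stop as soon as a remainder is chosen. With $J=(j_1,\dots,j_q)$ and $|J|=j_1+\dots+j_q$, this gives
$$T^q=\sum_{|J|<N}\varepsilon^{|J|}\,T_{j_1}\cdots T_{j_q}+\varepsilon^N\sum_{|J|=N}T_{j_1}\cdots T_{j_{i-1}}S_{j_i}S_0^{\,q-i},$$
where $i$ is the last index with $j_i\ne0$. There are at most $(N+1)^q$ terms, and Lemma 3.3 applies to each. Hence, for $q\ge p$,
$$\Big|T^q-\sum_{j<N}\varepsilon^jT_{q,j}\Big|_{\mathcal L}\le C^q\varepsilon^N,\qquad T_{q,j}=\sum_{|J|=j}T_{j_1}\cdots T_{j_q},\qquad|T_{q,j}|_{\mathcal L}\le C^q.\tag{3.9}$$

We include a coupling constant $z\in\mathbb C$, which will serve to identify the coefficients. The function $\Psi$ is entire and vanishes to order $p$ at $0$, say $\Psi(z)=\sum_{q\ge p}\alpha_qz^q$. So (3.9) can be summed over $q$. Locally uniformly in $(\lambda,z)$,
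$$\Big|\Psi(zT)-\sum_{j<N}\varepsilon^jM_j\Big|_{\mathcal L}\le C\varepsilon^N,\qquad M_j=\sum_{q\ge p}\alpha_qz^qT_{q,j},\qquad|M_j|_{\mathcal L}\le C.$$
By (3.1) and (3.4),
$$D_{zV}(\lambda)=\operatorname{Det}\Big(\mathrm{Id}+\sum_{j<N}\varepsilon^jM_j\Big)+O(\varepsilon^N).$$
The $M_j$ do not depend on $\varepsilon$. The last determinant is therefore an entire function of $\varepsilon$, uniformly bounded for $|\varepsilon|\le2$. Its Taylor series yields
$$D_{zV}(\lambda)=\sum_{j<N}\varepsilon^ja_j(\lambda,z)+O(\varepsilon^N)\tag{3.10}$$
locally uniformly on $X_d\times\mathbb C$.

Each $a_j$ is the locally uniform limit of $\varepsilon^{-j}(D_{zV}-\sum_{i<j}\varepsilon^ia_i)$, so it is holomorphic by induction on $j$. Taking $z=1$ proves the expansion in Theorem 2.

### 3.5. The first coefficients

We first note that
$$\Pi W\Pi=W_0\Pi,\qquad\Pi Wg_2W\Pi=\Lambda_0\Pi,\qquad\Pi Wg_3W\Pi=\Lambda_1\Pi.\tag{3.11}$$
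The first two identities are immediate. For the third, the left side sends $f(x)$ to
$$-2\sum_{k\ne0}\frac{W_{-k}\,(k\cdot D)(W_kf)}{|k|^4}=\Lambda_1f-2\sum_{k\ne0}\frac{W_{-k}W_k}{|k|^4}\,k\cdot Df,$$
and the last sum vanishes because its terms are odd in $k$.

Let $j\in\{2,3\}$ with $j<N$. Since $T_1=0$, we have $T_{q,1}=0$, and Lemma 3.3 gives $\operatorname{Tr}T_{q,j}=q\operatorname{Tr}(T_0^{q-1}T_j)$. The operator $T_0=g(D)\Pi W$ has range in that of $\Pi$. So the traces of $T_0^q$ and $T_0^{q-1}T_j$ do not change if we multiply on the right by $\Pi$. By (3.11),
$$\operatorname{Tr}T_{q,0}=\operatorname{Tr}K_{W_0}^q,\qquad\operatorname{Tr}T_{q,j}=q\operatorname{Tr}\big(K_{W_0}^{q-2}K_{\Lambda_{j-2}}\big).$$

Fix $\lambda$ and take $|z|$ small, independently of $\varepsilon$. Then
$$D_{zV}=\exp\Big(-\sum_{q\ge p}\frac{(-z)^q}q\operatorname{Tr}T^q\Big),$$
and (3.9) can be inserted term by term. Comparing with (3.10), we find $a_0(\lambda,z)=D_{zW_0}$, $a_1(\lambda,z)=0$ and
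$$\begin{aligned}a_j(\lambda,z)&=-D_{zW_0}\sum_{q\ge p}(-z)^q\operatorname{Tr}\big(K_{W_0}^{q-2}K_{\Lambda_{j-2}}\big)\\&=-z^2D_{zW_0}\operatorname{Tr}\big((\mathrm{Id}+zK_{W_0})^{-1}(-zK_{W_0})^{p-2}K_{\Lambda_{j-2}}\big).\end{aligned}$$
Both $a_j(\lambda,z)$ and the last expression are meromorphic in $z\in\mathbb C$, so these identities extend to all $z$. Setting $z=1$ gives (1.2) when $\lambda$ is not a resonance of $W_0$, and continuity gives the remaining points. This completes the proof of Theorem 2. ∎

### 3.6. Proof of Lemma 2.1

Let $\lambda\in\mathcal C$. The operator $\mathrm{Id}+K_{W_0}$ is invertible, and hence so is $\mathrm{Id}+g(D)W_0$. With respect to $\Pi$, the operator $\mathrm{Id}+T_0$ is block triangular, with diagonal blocks $\mathrm{Id}+g(D)W_0$ and $\mathrm{Id}$. So it is invertible too, uniformly on $\mathcal C$.

Since $T=T_0+\varepsilon S_1$ with $S_1$ bounded, $(\mathrm{Id}+T)^{-1}$ exists and is uniformly bounded for small $\varepsilon$. Thus $\lambda$ is not a resonance of $V$, and (2.1) gives $\rho R_V\phi=\rho(\mathrm{Id}+g(D)V)^{-1}g(D)\phi$.

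For $f\in C_0^\infty(\mathbb R^d)$, the norm of $Uf-f$ in $L^2(\Gamma)$ is at most twice that of $\hat f$ in $L^2(\mathbb R^d\setminus Q_\varepsilon)$. It is therefore $O(\varepsilon^N)$. Applying this to $g(D)\phi$ and $\overline\psi$, we get
$$F=\big\langle(\mathrm{Id}+T)^{-1}g(D)\phi,\overline\psi\big\rangle+O(\varepsilon^N).$$

Let $\mathcal S$ be the space of $f$ such that $m^sf\in L^2(\Gamma)$ for all $s$. The operators $T_j$ and $S_j$ preserve $\mathcal S$. So does $(\mathrm{Id}+T_0)^{-1}$, as one sees by iterating $f=(\mathrm{Id}+T_0)f-T_0f$, because $T_0$ has order $-2$. We may thus define $f_j\in\mathcal S$ by
$$(\mathrm{Id}+T_0)f_0=g(D)\phi,\qquad(\mathrm{Id}+T_0)f_j=-\sum_{i=1}^jT_if_{j-i}\quad(j\ge1).$$
By (3.8),
$$(\mathrm{Id}+T)\sum_{j<N}\varepsilon^jf_j=g(D)\phi+\varepsilon^N\sum_{j<N}S_{N-j}f_j .$$
This proves the expansion, with $F_j=\int\psi\,\Pi f_j$. These functions are continuous, being uniform limits of continuous functions.

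Finally, $f_0=(\mathrm{Id}+g(D)W_0)^{-1}g(D)\phi$ and $f_1=0$. For $j=2,3$ we have $(\mathrm{Id}+T_0)f_j=-g_jWf_0$. Applying $\mathrm{Id}-\Pi$ gives $(\mathrm{Id}-\Pi)f_j=-g_jWf_0$. Applying $\Pi$ and using (3.11) then gives
$$(\mathrm{Id}+g(D)W_0)\Pi f_j=g(D)\Lambda_{j-2}f_0 .$$
By (2.1), $\rho f_0=\rho R_{W_0}\phi$ and $\rho\,\Pi f_j=\rho R_{W_0}\Lambda_{j-2}R_{W_0}\phi$. These are the stated formulas. ∎

## References

[BG] D. Borisov and R. Gadyl'shin, *On the spectrum of the Schrödinger operator with a rapidly oscillating compactly supported potential*, Theoret. and Math. Phys. 147 (2006), 496–500.

[CDG] D. Cioranescu, A. Damlamian and G. Griso, *Periodic unfolding and homogenization*, C. R. Math. Acad. Sci. Paris 335 (2002), 99–104.

[D1] A. Drouot, *Scattering resonances for highly oscillatory potentials*, Ann. Sci. Éc. Norm. Supér. 51 (2018), 865–925. Theorem numbers refer to arXiv:1509.04198.

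[D2] A. Drouot, *Bound states for rapidly oscillatory Schrödinger operators in dimension 2*, SIAM J. Math. Anal. 50 (2018); arXiv:1609.00757.

[D3] A. Drouot, *Resonances for random highly oscillatory potentials*, J. Math. Phys. 59 (2018); arXiv:1703.08140.

[DR] V. Duchêne and N. Raymond, *Spectral asymptotics for the Schrödinger operator on the line with spreading and oscillating potentials*, arXiv:1609.01990.

[DVW] V. Duchêne, I. Vukićević and M. I. Weinstein, *Scattering and localization properties of highly oscillatory potentials*, Comm. Pure Appl. Math. 67 (2014), 83–128.

[DZ] S. Dyatlov and M. Zworski, *Mathematical Theory of Scattering Resonances*, Graduate Studies in Mathematics 200, AMS, 2019.

[GM] F. Gesztesy and K. A. Makarov, *(Modified) Fredholm determinants for operators with matrix-valued semi-separable integral kernels revisited*, Integral Equations Operator Theory 47 (2003); arXiv:math/0312267.

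[S] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.

[V] G. Vainikko, *Fast solvers of the Lippmann–Schwinger equation*, in Direct and Inverse Problems of Mathematical Physics, Kluwer, 2000, 423–440.

[We] N. Wellander, *The two-scale Fourier transform approach to homogenization; periodic homogenization in Fourier space*, Asymptot. Anal. 62 (2009), 1–40.
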